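\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,cite,amsmath,amstext}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{thrmx}{Theorem}
\renewcommand{\thethrmx}{\Alph{thrmx}}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rmk}[thrm]{Remark}
\newtheorem{ques}[thrm]{Question}

\DeclareMathOperator{\prim}{Prim}

\title[Hard Lefschetz for free line bundles: a short proof]{A short proof of the hard Lefschetz theorems for free line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu, Shang and Xiao proved the hard Lefschetz theorem and the Hodge-Riemann relations for a product of free line bundles whose partial sums have small defect of semismallness. We give a short proof of their theorem, with no induction on the dimension. By Artin vanishing and Mayer-Vietoris, their hypothesis yields a weak Lefschetz theorem for the complete intersection of all the bundles at once. The result then follows from the classical Hodge-Riemann relations in the middle cohomology of this subvariety.
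\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
All varieties are defined over $\mathbb{C}$. Cohomology is taken in the classical topology, with complex coefficients unless others are indicated.

\subsection{Motivation}
The hard Lefschetz theorem and the Hodge-Riemann relations are statements about powers of a K\"ahler class, but they can be formulated for other classes. Let $X$ be a compact K\"ahler manifold of dimension $n$, and let $p,q\geq 0$ with $p+q\leq n$. To classes $\Omega\in H^{n-p-q,n-p-q}(X,\mathbb{R})$ and $\eta\in H^{1,1}(X,\mathbb{R})$ we attach the Hermitian form
\begin{equation*}
Q(\phi,\psi)=c_{p,q}\int_X\Omega\cdot\phi\cdot\overline{\psi},
\qquad c_{p,q}=\mathrm{i}^{q-p}(-1)^{(p+q)(p+q+1)/2},
\end{equation*}
on $H^{p,q}(X)$, and the primitive space
\begin{equation*}
\prim^{p,q}_\eta(X)=\{\phi\in H^{p,q}(X)\mid \Omega\cdot\eta\cdot\phi=0\}.
\end{equation*}
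We consider two properties, the first of the class $\Omega$ and the second of the pair $(\Omega,\eta)$:
\begin{description}
\item[(HL)] Multiplication by $\Omega$ maps $H^{p,q}(X)$ bijectively onto $H^{n-q,n-p}(X)$.
\item[(HR)] $Q(\phi,\phi)>0$ for every nonzero $\phi\in\prim^{p,q}_\eta(X)$.
\end{description}

Both hold when $\eta$ is K\"ahler and $\Omega$ is a product of K\"ahler classes, by Dinh-Nguy\^en \cite{DN06} and Cattani \cite{Cat08}. They can survive when the factors degenerate. De Cataldo-Migliorini \cite{dCM02} proved them for powers of the pullback of an ample class by a semismall map. On a complex torus, Hu-Xiao \cite{HX22} showed that HL for a product of nef classes is governed by the numerical dimensions of the partial sums of the factors. Hu-Shang-Xiao \cite{HSX23} then found a sufficient condition for free line bundles on any projective manifold, again in terms of all the partial sums. This is Theorem \ref{main} below.

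The proof in \cite{HSX23} cuts $X$ by one hypersurface at a time. Most of the work goes into showing that the hypersurface inherits the hypothesis, and this is done by extending Hironaka's principle of counting constants. The argument also uses the Lefschetz theorem of Goresky-MacPherson \cite{GM88}, the mixed relations of \cite{DN06,Cat08}, and a positivity criterion from \cite{HX22}.

More recently, Hu \cite{Hu26} obtained mixed hard Lefschetz theorems under weaker hypotheses, along with descriptions of kernels. There a single bundle is treated with the decomposition theorem. Products are then reached either by induction on hypersurfaces, or through Lefschetz modules \cite{AHL25} and the descent and purity theorems of \cite{CKS87}. The second route gives a criterion for nef classes which Hu credits, in an essentially equivalent form, to Li and Zheng; see also their related paper \cite{LZ26}. We do not reprove these more general results. Our concern is the following.

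\begin{ques}\label{question}
Is there a direct reason, within classical topology and Hodge theory, why the partial sums of free line bundles control their product?
\end{ques}

\subsection{The main result}
From now on $X$ is a smooth projective variety of dimension $n$. We write line bundles additively, and use the same letter for a bundle and its first Chern class. We put $[l]=\{1,\dots,l\}$ and $L_I=\sum_{i\in I}L_i$.

\begin{defn}[\cite{HSX23}]\label{def lef}
Let $L$ be a free line bundle on $X$, with Kodaira map $\Phi_L:X\rightarrow\mathbb{P}(H^0(X,L))$. For $i\geq 0$, let $Y_L^i$ be the set of points of $\Phi_L(X)$ over which the fiber has dimension $i$. With the convention $\dim\emptyset=-\infty$, the defect of semismallness of $\Phi_L$ is
\begin{equation*}
r(\Phi_L)=\max_i\{\dim Y_L^i+2i-n\}.
\end{equation*}
The bundle $L$ is \emph{$m$-lef} if $r(\Phi_L)\leq n-m$.
\end{defn}

We give a new proof of the following result.

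\begin{thrmx}[Hu-Shang-Xiao \cite{HSX23}]\label{main}
Fix $p,q\geq 0$ with $p+q\leq n$, and free line bundles $L_1,\dots,L_{n-p-q},M$ on $X$. Suppose that
\begin{itemize}
\item $L_I$ is $(|I|+p+q)$-lef for every nonempty $I\subset[n-p-q]$;
\item $M$ is $(p+q)$-lef.
\end{itemize}
Put $\Omega=L_1\cdots L_{n-p-q}$. Then, in bidegree $(p,q)$,
\begin{enumerate}
\item $\Omega$ satisfies HL;
\item $(\Omega,M)$ satisfies HR.
\end{enumerate}
\end{thrmx}

Our answer to Question \ref{question} is as follows. Choose general divisors $D_i\in|L_i|$, and let $Z=\bigcap_i D_i$. The open sets $X\setminus D_i$ cover $X\setminus Z$, and
\begin{equation*}
\bigcap_{i\in I}(X\setminus D_i)\ \text{ is the complement of a divisor in }|L_I|.
\end{equation*}
The hypothesis on $L_I$ bounds the degrees in which this set has cohomology, and the term $|I|$ in the bound cancels the degree shift in the Mayer-Vietoris spectral sequence. So $Z\subset X$ satisfies the same weak Lefschetz theorem as a complete intersection of ample divisors. The form $Q$ is the pullback of the intersection form on the middle cohomology of $Z$, where classical Hodge theory applies.

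\begin{rmk}
Besides Bertini's theorem, the Hodge decomposition and standard sheaf cohomology, we use two textbook results. They are Artin's vanishing theorem (Theorem \ref{artin}) and the Hodge-Riemann relations for one K\"ahler class in the middle degree (Theorem \ref{classical}). We never need to know that a restricted bundle is $m$-lef, so nothing takes the place of \cite[Section 3]{HSX23}. Nor do we use stratified Morse theory, the decomposition theorem, the mixed Hodge-Riemann relations, or the results of \cite{dCM02,HX22}.
\end{rmk}

\begin{rmk}
The individual techniques are not new. Lemma \ref{sum} appears in \cite[Section 2]{HSX23}, and the bound in Lemma \ref{vanishing} goes back to Goresky-MacPherson \cite{GM88} and Esnault-Viehweg \cite{EV89}; we prove both. For ample divisors, the covering argument and the reduction of HR to the middle degree of a complete intersection are classical. The final passage from a K\"ahler class to $M$ is the limit argument of \cite{dCM02}, also used in \cite{HSX23}. What we add is the observation that the hypothesis of Theorem \ref{main} is just what the covering argument requires (Proposition \ref{weak}), and that this makes the induction unnecessary.
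\end{rmk}

Section \ref{sec lef} contains two lemmas on a single $m$-lef bundle. The weak Lefschetz theorem is proved in Section \ref{sec mv}, and Theorem \ref{main} is deduced from it in Section \ref{sec proof}.

\section{Partial positivity and complements of divisors}\label{sec lef}

An $m$-lef bundle is clearly $m'$-lef for $m'\leq m$. The condition is also stable under adding a free bundle.

\begin{lem}\label{sum}
Let $L$ and $F$ be free line bundles on $X$. If $L$ is $m$-lef, so is $L+F$.
\end{lem}

\begin{proof}
Let $R_L=\{(x,x')\in X\times X\mid\Phi_L(x)=\Phi_L(x')\}$. The part of $R_L$ lying over $Y_L^i$ has dimension $\dim Y_L^i+2i$, so $\dim R_L=n+r(\Phi_L)$. It therefore suffices to show that $R_{L+F}\subset R_L$.

If $(x,x')\notin R_L$, some section $s$ of $L$ vanishes at $x$ but not at $x'$. Take a section $s'$ of $F$ with $s'(x')\neq 0$. Then $s\otimes s'$ vanishes at $x$ but not at $x'$, so $(x,x')\notin R_{L+F}$.
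\end{proof}

We recall Artin's vanishing theorem \cite{Art73}. For a proof in the classical topology, see \cite[Theorem 3.1.13]{Laz04}.

\begin{thrm}[Artin]\label{artin}
Let $S\subset\mathbb{C}^N$ be a Zariski closed subset, and let $\mathcal{F}$ be an algebraically constructible sheaf of $\mathbb{C}$-vector spaces on $S$. Then $H^a(S,\mathcal{F})=0$ for $a>\dim S$.
\end{thrm}

It turns $m$-lefness into a topological statement.

\begin{lem}\label{vanishing}
Let $L$ be an $m$-lef free line bundle on $X$, and let $D\in|L|$ be any member. Then
\begin{equation*}
H^j(X\setminus D)=0\quad\text{for } j>2n-m.
\end{equation*}
\end{lem}

\begin{proof}
The divisor $D$ is the preimage of a hyperplane under $\Phi_L$. Hence $\Phi_L$ restricts to a proper morphism $f:X\setminus D\rightarrow\mathbb{C}^N$ to the complement of that hyperplane. By properness, the sheaf $R^bf_*\mathbb{C}$ is constructible, with stalk $H^b(f^{-1}(y))$ at $y$. A fiber of dimension $i$ has no cohomology above degree $2i$, so this sheaf vanishes outside
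\begin{equation*}
S_b=\mathbb{C}^N\cap\bigcup_{2i\geq b}Y_L^i.
\end{equation*}
The set $S_b$ is Zariski closed in $\mathbb{C}^N$, by semicontinuity of the fiber dimension of a proper map. Definition \ref{def lef} gives $\dim Y_L^i\leq 2n-m-2i$, and so $\dim S_b\leq 2n-m-b$. By Theorem \ref{artin},
\begin{equation*}
H^a(\mathbb{C}^N,R^bf_*\mathbb{C})=H^a(S_b,R^bf_*\mathbb{C})=0\quad\text{for } a+b>2n-m.
\end{equation*}
These groups form the $E_2$ page of the Leray spectral sequence of $f$, which converges to $H^{a+b}(X\setminus D)$.
\end{proof}

\section{The Mayer-Vietoris principle}\label{sec mv}

Let $U$ be a manifold covered by finitely many open sets $U_i$, and write $U_I=\bigcap_{i\in I}U_i$. The \v{C}ech-de Rham complex of the covering gives the Mayer-Vietoris spectral sequence (see \cite[\S\S 8 and 14]{BT82})
\begin{equation}\label{mv}
E_1^{a,b}=\bigoplus_{|I|=a+1}H^b(U_I)\ \Longrightarrow\ H^{a+b}(U),\qquad a,b\geq 0.
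\end{equation}
With affine $U_i$, this gives a well-known proof of the Lefschetz theorem for an intersection of ample divisors. But the argument asks little of $U_I$ when $I$ is small, and Lemma \ref{vanishing} supplies enough.

\begin{prop}\label{weak}
Let $0\leq k\leq n$. Let $L_1,\dots,L_{n-k}$ be free line bundles on $X$ such that $L_I$ is $(|I|+k)$-lef for every nonempty $I\subset[n-k]$. Take any $D_i\in|L_i|$, and put $Z=D_1\cap\dots\cap D_{n-k}$, with $Z=X$ if $k=n$. Then the restriction map
\begin{equation*}
H^j(X)\rightarrow H^j(Z)
\end{equation*}
is injective for $j\leq k$ and bijective for $j<k$. In particular, $Z\neq\emptyset$.
\end{prop}

\begin{proof}
Cover $U=X\setminus Z$ by the sets $U_i=X\setminus D_i$. For nonempty $I$, the set $U_I$ is the complement of the divisor $\sum_{i\in I}D_i\in|L_I|$. By Lemma \ref{vanishing},
\begin{equation*}
H^b(U_I)=0\quad\text{for } b>2n-k-|I|.
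\end{equation*}
Since $|I|=a+1$ in (\ref{mv}), we get $E_1^{a,b}=0$ for $a+b\geq 2n-k$. Thus $H^j(U)=0$ for $j\geq 2n-k$. By Poincar\'e duality on the complex manifold $U$, this means that $H^j_c(U)=0$ for $j\leq k$. The proposition now follows from the exact sequence
\begin{equation*}
H^j_c(U)\rightarrow H^j(X)\rightarrow H^j(Z)\rightarrow H^{j+1}_c(U).\qedhere
\end{equation*}
\end{proof}

\section{Proof of the main theorem}\label{sec proof}

We need the classical Hodge-Riemann relations only in the middle degree; see \cite[Theorem 6.32]{Voi02}. Note that $c_{p,q}$ equals the usual constant $\mathrm{i}^{p-q}(-1)^{k(k-1)/2}$, where $k=p+q$.

\begin{thrm}[Hodge]\label{classical}
Let $Z$ be a compact K\"ahler manifold of pure dimension $p+q$, not necessarily connected, and let $\omega$ be a K\"ahler class on $Z$. If $\xi\in H^{p,q}(Z)$ is nonzero and $\omega\cdot\xi=0$, then $c_{p,q}\int_Z\xi\cdot\overline{\xi}>0$.
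\end{thrm}

\begin{proof}[Proof of Theorem \ref{main}]
Put $k=p+q$. The bundle $M$ plays no role in the first two steps.

\medskip
\textbf{Step 1.} \emph{The pair $(\Omega,\omega)$ satisfies HR for every K\"ahler class $\omega$ on $X$.}

Choose general divisors $D_i\in|L_i|$. Their intersection $Z$ is nonempty by Proposition \ref{weak}. Since the $L_i$ are free, Bertini's theorem shows that the intersection is transverse. So $Z$ is smooth of pure dimension $k$, and
\begin{equation}\label{class}
\int_X\Omega\cdot\gamma=\int_Z\gamma_{|Z}\quad\text{for all }\gamma\in H^{2k}(X).
\end{equation}

Let $\phi\in\prim^{p,q}_\omega(X)$ be nonzero. By (\ref{class}),
\begin{equation*}
\int_Z\omega_{|Z}\cdot\phi_{|Z}\cdot\psi_{|Z}=\int_X\Omega\cdot\omega\cdot\phi\cdot\psi=0
\quad\text{for all }\psi\in H^{k-2}(X).
\end{equation*}
By Proposition \ref{weak}, every class in $H^{k-2}(Z)$ has the form $\psi_{|Z}$. Poincar\'e duality on $Z$ then gives $\omega_{|Z}\cdot\phi_{|Z}=0$ in $H^{k+2}(Z)$. (For $k<2$, both of these groups are zero.) Proposition \ref{weak} also gives $\phi_{|Z}\neq 0$. Hence, by (\ref{class}) and Theorem \ref{classical},
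\begin{equation*}
Q(\phi,\phi)=c_{p,q}\int_Z\phi_{|Z}\cdot\overline{\phi}_{|Z}>0.
\end{equation*}

\medskip
\textbf{Step 2.} \emph{The class $\Omega$ satisfies HL.}

If $\phi\in H^{p,q}(X)$ and $\Omega\cdot\phi=0$, then $\phi\in\prim^{p,q}_\omega(X)$ and $Q(\phi,\phi)=0$. So $\phi=0$ by Step 1. The spaces $H^{p,q}(X)$ and $H^{n-q,n-p}(X)$ have the same dimension, so multiplication by $\Omega$ is bijective. This proves (1), in every bidegree and for every collection satisfying the hypothesis on the $L_I$.

\medskip
\textbf{Step 3.} \emph{The pair $(\Omega,M)$ satisfies HR.}

Write $P=\prim^{p,q}_M(X)$. If $p=0$ or $q=0$, then $H^{n-q+1,n-p+1}(X)=0$. In that case $P=H^{p,q}(X)=\prim^{p,q}_\omega(X)$, and Step 1 applies. So assume $p,q\geq 1$.

The collection $(L_1,\dots,L_{n-k},M,M)$ satisfies the hypothesis on partial sums for the bidegree $(p-1,q-1)$. Indeed, a nonempty partial sum has the form $L_I+eM$ with $0\leq e\leq 2$, and it is required to be $(|I|+e+k-2)$-lef. It is even $(|I|+k)$-lef, by Lemma \ref{sum} applied to $L_I$ if $I\neq\emptyset$, and to $M$ if $I=\emptyset$.

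Fix a K\"ahler class $\omega$, and put $\omega_t=M+t\omega$. As $M$ is free, it has a semipositive representative, so $\omega_t$ is K\"ahler for $t>0$. Consider
\begin{equation*}
T_t:H^{p-1,q-1}(X)\rightarrow H^{n-q+1,n-p+1}(X),\qquad \psi\mapsto\Omega\cdot\omega_t^2\cdot\psi.
\end{equation*}
By Step 2 for the collection above, $T_0$ is invertible. Hence so is $T_t$ for small $t\geq 0$. For such $t$ and for $\phi\in H^{p,q}(X)$, set
\begin{equation*}
\phi_t=\phi-\omega_t\cdot T_t^{-1}(\Omega\cdot\omega_t\cdot\phi).
\end{equation*}
This class depends continuously on $t$, and $\Omega\cdot\omega_t\cdot\phi_t=0$. Taking $t=0$, we obtain
\begin{equation}\label{decomp}
H^{p,q}(X)=P+M\cdot H^{p-1,q-1}(X).
\end{equation}

Now let $\phi\in P$, so that $\phi_0=\phi$. Step 1 gives $Q(\phi_t,\phi_t)\geq 0$ for small $t>0$, and in the limit $Q(\phi,\phi)\geq 0$. Thus $Q$ is positive semidefinite on $P$.

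Suppose finally that $\phi\in P$ and $Q(\phi,\phi)=0$. By the Cauchy-Schwarz inequality, $\phi$ is $Q$-orthogonal to $P$. It is also $Q$-orthogonal to $M\cdot H^{p-1,q-1}(X)$, because $\Omega\cdot M\cdot\phi=0$. By (\ref{decomp}), it is $Q$-orthogonal to all of $H^{p,q}(X)$. Poincar\'e duality gives $\Omega\cdot\phi=0$, and Step 2 gives $\phi=0$. So $Q$ is positive definite on $P$, which proves (2).
\end{proof}

\end{document}
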